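\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}

\DeclareMathOperator{\tor}{Tor}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem*{question}{Question}
\newtheorem{maintheorem}{Theorem}

\begin{document}

\title{Cubic monomial rings and the complexity of the Golod property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, over every field, it is $\PSPACE$-complete to decide whether a monomial ring is Golod. For every $r$, the problem stays $\PSPACE$-hard for rings defined by squarefree cubics whose Massey products of length at most $r$ are known to vanish. The construction also shows that Massey products of bounded length detect the Golod property for monomial ideals generated in degrees at most $d$ only when $d\le 2$.
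\end{abstract}

\section{Introduction}
Fix a field $k$, let $S=k[x_1,\ldots,x_m]$ and let $R=S/I$, where $I\subseteq(x_1,\ldots,x_m)^2$ is a monomial ideal. Serre bounded the Betti numbers of $k$ over $R$ by the coefficientwise inequality
\[
\sum_{j\ge0}\dim\tor^R_j(k,k)\,t^j\ \le\ \frac{(1+t)^m}{1-\sum_{j\ge1}\dim\tor^S_j(R,k)\,t^{j+1}},
\]
and the rings attaining this bound are the \emph{Golod} rings. By Golod's theorem \cite{golod}, they are the rings for which all Massey products of positive degree classes in $\tor^S(R,k)$ vanish. As in \cite{katthan}, we say that $R$ satisfies $(B_r)$ if all such Massey products of length at most $r$ are defined and contain only zero. So $(B_1)$ is vacuous, $(B_2)$ says that the product vanishes, and $R$ is Golod exactly when every $(B_r)$ holds.

These conditions also have a topological meaning. For the Stanley--Reisner ring $k[\Delta]$ of a simplicial complex, the Tor-algebra is the cohomology ring of the moment-angle complex $Z_\Delta$ \cite{bp}. The Golod property is the basic algebraic test for $Z_\Delta$ to be a wedge of spheres.

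For both reasons, there has been a long search for a usable description of Golod monomial rings. Berglund \cite{berglund} gave a criterion in terms of the homology of certain lattices, which can be exponentially large. Berglund and J\"ollenbeck \cite{bj} stated that $(B_2)$ suffices, but Katth\"an \cite{katthan} found a ring with vanishing product and a non-zero triple Massey product. Its relations have degrees $3$, $4$ and $5$. He also raised the problem of bounding the length of the Massey products that have to be checked, and gave a bound in terms of regularity. Non-trivial Massey products of every length were constructed by Limonchenko \cite{limonchenko}, in rings whose product does not vanish.

In the positive direction, Frankhuizen \cite{frank} asked for which classes of monomial rings $(B_2)$ implies the Golod property. He proved that it does for rooted rings, where both are equivalent to a gcd condition on pairs of generators. Further classes are treated in \cite{bcd,frank2,ik,katthan}. The model case is that of quadratic ideals. After polarization such an ideal is the Stanley--Reisner ideal of a flag complex, and the Golod property, $(B_2)$ and chordality of the $1$-skeleton are all equivalent \cite{gptw}, \cite[Theorem 6.3]{katthan}. These results leave the following question open.

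\begin{question}
Is there a combinatorial criterion for the Golod property of monomial rings? Is there one at least when the degrees of the generators are bounded, or when the short Massey products are known to vanish?
\end{question}

Our first main result says that, under the standard conjectures of complexity theory, there is no efficient criterion in any of these cases. We call $R$ \emph{cubic} if $I$ is generated by squarefree monomials of degree three. In algorithmic statements $k$ is fixed, and $I$ is given by a list of generators written as products of variables.

\begin{maintheorem}\label{main1}
Let $k$ be any field. Deciding whether a monomial ring over $k$ is Golod is $\PSPACE$-complete. For every $r\ge2$, the problem is $\PSPACE$-hard already for cubic rings that satisfy $(B_r)$.
\end{maintheorem}

Chordality and the gcd condition can be tested in polynomial time. By Theorem \ref{main1}, no such test works for cubic rings unless $\mathsf{P}=\PSPACE$. Unless $\mathsf{NP}=\PSPACE$, neither the Golod property nor its failure has certificates that can be verified in polynomial time. Even a criterion with a fixed number of quantifiers over sets or orderings of variables and generators, followed by a polynomial time test, would collapse $\PSPACE$ to the polynomial hierarchy.

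Our second main result is unconditional. It answers Frankhuizen's question for the classes defined by a bound on the degrees.

\begin{maintheorem}\label{main2}
Let $k$ be any field. For every $r\ge2$ there is a cubic ring that satisfies $(B_{r-1})$ but not $(B_r)$. Hence the following are equivalent for $d\ge2$.
\begin{enumerate}
\item Every monomial ring with relations of degree at most $d$ that satisfies $(B_2)$ is Golod.
\item For some $r$, every monomial ring with relations of degree at most $d$ that satisfies $(B_r)$ is Golod.
\item $d=2$.
\end{enumerate}
\end{maintheorem}

The closest earlier complexity results concern the homology of a single flag complex. Deciding whether it is non-zero in a given degree is $\mathsf{NP}$-hard \cite{as}. In characteristic zero it is $\PSPACE$-complete by a theorem of Rudolph \cite{rudolph}, which builds on work of Crichigno and Kohler \cite{ck}. These results do not give Theorem \ref{main1}. Multiplying $I$ by a new variable preserves its total Betti numbers and always produces a Golod ring. Moreover, to prove that $k[\Delta]$ is Golod one has to control all induced subcomplexes of $\Delta$ at once.

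The proof works with a flag subcomplex $L$ of a complex $\Delta$ whose Stanley--Reisner ring is cubic and Golod. Restricting a trivial Massey operation from $\Delta$ to $L$ gives algebraic Hopf invariants (Section 2). Coning off $L$ turns them into Massey products (Section 3). The main step, in Section 4, increases their length by one without leaving degree three. It takes an auxiliary flag complex as input, and the new invariant survives or dies according to the homology of that complex and its induced subcomplexes. In Section 5 we encode a $\PSPACE$-complete problem in the auxiliary complex. The main theorems are proved in Section 6.

\section{Massey elements}
Homology has coefficients in $k$, and simplicial chain complexes are augmented. For a simplicial complex $\Delta$ on a finite set $V$ and $W\subseteq V$, we write $\Delta_W$ for the induced subcomplex. A subcomplex of $\Delta$ is regarded as a complex on $V$, even if it omits some vertices. A complex is \emph{flag} if all its minimal non-faces have two elements, and \emph{cubic} if they all have three.

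The Koszul dga of $k[\Delta]$ is $k[\Delta]\otimes\bigwedge(e_v\mid v\in V)$, with $|e_v|=1$, $|x_v|=0$ and $de_v=x_v$. Its components of non-squarefree multidegree form an acyclic ideal. Let $\A(\Delta)$ be the quotient by this ideal. We identify squarefree multidegrees with subsets of $V$ and recall the following from \cite[Section 3.2]{bp}.

The component $\A(\Delta)_W$ has basis $x_\sigma e_{W\setminus\sigma}$ for $\sigma\in\Delta_W$. It is the cochain complex of $\Delta_W$, and a cochain of dimension $j$ has degree $|W|-j-1$. The product is zero on overlapping multidegrees. On disjoint ones it is, up to sign, the join of cochains. For $W\subseteq V$, the multidegrees contained in $W$ form both a subalgebra and a quotient of $\A(\Delta)$, which depends only on $\Delta_W$. If $L\subseteq\Delta$, restriction is a surjective dga map $\A(\Delta)\to\A(L)$. We denote its kernel by $\A(\Delta,L)$. Finally, we put
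\[
H_+(\Delta)=\bigoplus_{W\neq\emptyset}H(\A(\Delta))_W .
\]

It is convenient to write Golod's trivial Massey operations as twisting cochains. Let $U$ be a free associative algebra on finitely many \emph{letters}, each with a degree and a non-empty squarefree multidegree. We give $\A(\Delta)\otimes U$ the differential $d\otimes1$ and use the Koszul sign rule. The coefficient of a word $w$ in an element $\xi$ is written $\xi_w$. We call $\xi$ \emph{balanced} if it involves only non-empty words and each $\xi_w$ has the same multidegree as $w$. The balanced elements form a nilpotent dga without unit.

\begin{definition}
Let $\Delta$ be a complex containing all its vertices. A \emph{Massey element} for $\Delta$ is a balanced element $\tau\in\A(\Delta)\otimes U$ of degree $-1$ such that
\begin{equation}\label{mc}
d\tau+\tau^2=0
\end{equation}
and the coefficients of the letters are cycles representing a basis of $H_+(\Delta)$. If \eqref{mc} is only required modulo words of length greater than $r$, we speak of a Massey element \emph{up to length $r$}.
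\end{definition}

\begin{lemma}\label{massey}
If $\tau$ is a Massey element for $\Delta$ up to length $r$, then $k[\Delta]$ satisfies $(B_r)$. The coefficient of a word $u_1\cdots u_{r+1}$ in $\tau^2$ represents, up to sign, an element of $\langle[\tau_{u_1}],\ldots,[\tau_{u_{r+1}}]\rangle$. If $\Delta$ has a Massey element, then $k[\Delta]$ is Golod.
\end{lemma}
\begin{proof}
Equation \eqref{mc} reads $d\tau_w=\sum_{w=w'w''}\pm\tau_{w'}\tau_{w''}$. After the usual normalization of signs, it says that the coefficients of the proper subwords of $w$ form a defining system whose value is $\pm(\tau^2)_w$. This value is a boundary when $w$ has length at most $r$. By multilinearity, every Massey product of length at most $r$ is defined and contains zero. Under $(B_{j-1})$ a Massey product of length $j$ has a single element \cite[Proposition 2.3]{may}, so $(B_r)$ follows by induction. The last statement follows from Golod's theorem.
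\end{proof}

For a solution $\tau$ of \eqref{mc}, the map $d_\tau=d+[\tau,-]$ is a differential, where the bracket is the graded commutator. Let $\theta$ be a graded derivation of $U$, extended $\A(\Delta)$-linearly. Applying $\theta$ to \eqref{mc} gives
\begin{equation}\label{der}
d_\tau(\theta\tau)=0 .
\end{equation}

We also use the gauge action from deformation theory \cite{gm}. If $g-1$ is balanced of degree $0$, put $\tau^g=g^{-1}\tau g+g^{-1}dg$ and write $\tau\sim\tau^g$. Then $\tau^g$ solves \eqref{mc}, and
\begin{equation}\label{conj}
g^{-1}(d_\tau\nu)g=d_{\tau^g}(g^{-1}\nu g).
\end{equation}
The coefficients of the letters change by boundaries, so $\tau^g$ is a Massey element if $\tau$ is. A gauge transformation over a subcomplex $L$ lifts to $\Delta$. Hence, whenever $\tau|_L\sim\omega$, we can arrange that $\tau|_L=\omega$.

Call a balanced element \emph{pointed} at a vertex if all its multidegrees contain that vertex. Two elements pointed at the same vertex have product zero, so for such elements $\omega^{1+\beta}=\omega+d\beta$. Thus \emph{homologous cycles of degree $-1$ pointed at the same vertex are gauge equivalent}.

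\begin{definition}
A \emph{pair of length $s$} consists of a cubic complex $\Delta$ with a Massey element $\tau$, and a flag subcomplex $L$ with the same vertices, such that $\tau|_L\sim\omega$ for a pointed cycle $\omega$ involving only words of length $s$. The pair is \emph{null} if we can take $\omega=0$, and \emph{essential} if we can take $\omega$ not to be a boundary.
\end{definition}

One may think of $\omega$ as a higher Hopf invariant of the map $Z_L\to Z_\Delta$, in the spirit of \cite{sw}. We will not use this interpretation.

\begin{example}\label{base}
Let $\Delta$ be the complex on $\{1,2,3,4\}$ with minimal non-faces $123$ and $124$, and let $L$ be the cycle with edges $12,23,34,41$. The multidegrees of $H_+(\Delta)$ are $123$, $124$ and $1234$, all of which contain $1$. So any cycles representing a basis define a pointed Massey element with words of length one only. Since $\Delta$ collapses to $L$, this is an essential pair of length $1$.
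\end{example}

For an edge $\ell$ of a flag complex $L$ on $C$, we put
\begin{equation}\label{den}
D=\{\rho\in L\mid \ell\not\subseteq\rho\},\qquad E=\{\rho\mid\rho\cup\ell\in L\},\qquad N=E\cup L_{C\setminus\ell}.
\end{equation}

\begin{lemma}\label{minimal}
Suppose that there is an essential pair of length $s$. Then there are an essential pair $(\Delta,L)$ of length $s$ on a set $C$, a choice of $\omega$ and an edge $\ell$ of $L$ such that
\begin{enumerate}
\item $\omega$ has multidegree $C$ and is not a boundary;
\item $\omega|_D$ and $\omega|_N$ are boundaries.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C$ be a minimal multidegree in which $\omega$ is not a boundary. Pass to the induced subcomplexes on $C$, discarding all letters and terms whose multidegree is not contained in $C$. The components of $\omega$ in multidegrees other than $C$ are now boundaries, and a gauge transformation removes them. Next, replace $L$ by a flag subcomplex on $C$ that has as few edges as possible subject to $\omega$ not becoming a boundary.

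A cubic complex contains every edge, so the coefficients of the letters are cochains of positive dimension. If those of $u_1,\ldots,u_s$ have dimensions $j_1,\ldots,j_s$, then a count of degrees shows that $\omega_{u_1\cdots u_s}$ has dimension $j_1+\cdots+j_s$. So $L$ has cohomology in positive dimension, and it is not a disjoint union of simplices. As $L$ is flag, it has distinct edges $\ell=\{p,q\}$ and $\ell'=\{p,p'\}$ with $p'$ and $q$ not adjacent. By minimality, $\omega$ becomes a boundary when either edge is deleted. This proves (2), because $\ell\notin D$ and $\ell'\notin N$.
\end{proof}

\section{Cones and Massey products}
Let $\Omega\subseteq P$ be simplicial complexes, let $o$ be a new vertex and let $\Gamma=P\cup(o*\Omega)$. The minimal non-faces of $\Gamma$ are those of $P$, together with the sets $\{o\}\cup\sigma$, where $\sigma\in P$ is a minimal non-face of $\Omega$.

The part of $\A(\Gamma)$ in multidegrees containing $o$ is $e_o\A(P)\oplus x_o\A(\Omega)$. It has $e_o\A(P,\Omega)$ as a subcomplex, and the quotient is the cone of the identity of $\A(\Omega)$. Hence
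\begin{equation}\label{cone}
H_+(\Gamma)=H_+(P)\oplus e_oH(\A(P,\Omega)).
\end{equation}

\begin{lemma}\label{extend}
Let $\tau\in\A(P)\otimes U$ be a Massey element for $P$, and let $U^+$ be obtained from $U$ by adding new letters. Let $n\in\A(P,\Omega)\otimes U^+$ have degree $-2$. Assume that $e_on$ is balanced and that the coefficients of the new letters in $n$ represent a basis of $H(\A(P,\Omega))$. Then $\tau^+=\tau+e_on$ satisfies
\[
d\tau^++(\tau^+)^2=-e_o\,d_\tau n .
\]
In particular, $\tau^+$ is a Massey element for $\Gamma$ if $d_\tau n=0$. It is a Massey element up to length $r$ if $d_\tau n$ involves only words of length greater than $r$.
\end{lemma}
\begin{proof}
We have $x_on=0$, $e_o^2=0$ and $\tau e_o=-e_o\tau$. So the left hand side equals $-e_o(dn+\tau n-n\tau)$. The condition on the letters follows from \eqref{cone}.
\end{proof}

Whenever we add letters, we give them the degrees and multidegrees that Lemma \ref{extend} requires.

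\begin{theorem}\label{coneoff}
Let $(\Delta,L)$ be a pair of length $s\ge2$. Then $\Gamma=\Delta\cup(o*L)$ is cubic. If the pair is null, then $k[\Gamma]$ is Golod. If it is essential, then $k[\Gamma]$ satisfies $(B_{s-1})$ but not $(B_s)$.
\end{theorem}
\begin{proof}
The complex $\Gamma$ is cubic because $\Delta$ is cubic and $L$ is flag. We may assume that $\tau|_L=\omega$, where $\omega=0$ in the null case. Since $s\ge2$, the coefficients $\tau_u$ of the letters lie in $\A(\Delta,L)$. Therefore $H_+(\Delta)\to H_+(L)$ is zero, and there is an exact sequence
\[
0\to H_+(L)\xrightarrow{\ \delta\ }H(\A(\Delta,L))\to H_+(\Delta)\to0 .
\]
Choose cycles $c$ representing a basis of $H_+(L)$, with lifts $\tilde c\in\A(\Delta)$. The elements $\tau_u$ and $d\tilde c$ represent a basis of the middle term. Add corresponding letters $u'$ and $u_c$, and let $\theta$ be the derivation of degree $-1$ that sends each old letter $u$ to $u'$ and kills the new letters. Put
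\[
n=\theta\tau+d_\tau\Big(\sum_c\tilde c\otimes u_c\Big)\in\A(\Delta)\otimes U^+ .
\]
Then $d_\tau n=0$ by \eqref{der}, and $n|_L=\theta\omega+[\omega,\sum_c c\otimes u_c]$. In the null case $n|_L=0$, so $k[\Gamma]$ is Golod by Lemmas \ref{extend} and \ref{massey}.

In the essential case, let $n'$ and $n''$ be the parts of $n$ of length less than $s$ and of length $s$. Then $n'|_L=0$, and $d_\tau n'=-dn''$ modulo words of length greater than $s$. So $\tau+e_on'$ is a Massey element up to length $s-1$, and $(B_{s-1})$ holds.

Choose $w=u_1\cdots u_s$ such that $\omega_w$ is not a boundary, and put $w'=u_1\cdots u_{s-1}u_s'$. We have $n_{w'}=\pm\tau_w$. By Lemma \ref{extend}, the coefficient of $w'$ in $(\tau+e_on')^2$ is $\pm e_od\tau_w$. Its class is $\pm e_o\delta[\omega_w]$, which is non-zero. By Lemma \ref{massey} it belongs to a Massey product of length $s$.
\end{proof}

\section{Increasing the length of a pair}
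In this section we build a pair of length $s+1$ from an essential pair of length $s$. The first instance of the construction was suggested by Katth\"an's example \cite{katthan}. The auxiliary input is the following.

\begin{definition}
A \emph{triple} $(X,X^0,X^1)$ consists of a flag complex $X$ and two induced subcomplexes. A non-empty set $W$ of vertices of $X$ is \emph{connecting} if the images of $\Ht_*(X^0_W)$ and $\Ht_*(X^1_W)$ in $\Ht_*(X_W)$ have non-zero intersection. The triple is \emph{conducting} if the set of all vertices is connecting, and \emph{insulating} if no set is connecting.
\end{definition}

Fix a triple, and fix $\Delta,L,C,\omega,\ell$ as in Lemma \ref{minimal}. We keep the notation \eqref{den} and put
\[
F=D\cap E,\qquad \Lambda=\{\rho\in E\mid\rho\cap\ell=\emptyset\}.
\]
Thus $\Lambda$ is the link of $\ell$, possibly $\{\emptyset\}$, and $\rho\in D$ lies in $F$ exactly when $\rho\setminus\ell\in\Lambda$.

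Let $Y$ be the set of all $(t,\sigma)$ such that either $t$ is a vertex of $X$ and $\sigma$ is a facet of $\Lambda$, or $t$ is a vertex of $X^1$ and $\sigma$ is a facet of $L_{C\setminus\ell}$. Write $\pi(t,\sigma)=t$ and let $Z$ be the flag complex $\{\alpha\subseteq Y\mid\pi(\alpha)\in X\}$. Let $Z^0$ and $Z^1$ be its induced subcomplexes on
\[
Y^0=\{(t,\sigma)\mid t\in X^0,\ \sigma\text{ a facet of }\Lambda\},\qquad Y^1=\{(t,\sigma)\in Y\mid t\in X^1\}.
\]
For every $W\subseteq Y$,
\begin{equation}\label{twins}
\pi\colon Z_W\to X_{\pi(W)}\quad\text{is a homotopy equivalence.}
\end{equation}
Indeed, any section on vertices is simplicial, and its composite with $\pi$ is contiguous to the identity.

For $y=(t,\sigma)$, put $f(y)=\sigma\cup\ell$ if $y\in Y^0$, and $f(y)=\sigma$ otherwise. In both cases $f(y)\in N$. Below, $\rho$ denotes a subset of $C$ and $\alpha$ a subset of $Y$. We define four complexes on $C\sqcup Y$:
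\begin{align*}
P&=\{\rho\cup\alpha\mid\rho\in\Delta\},\\
\Omega&=\{\rho\cup\alpha\mid\rho\in\Delta,\ \alpha\in Z,\ \rho\subseteq f(y)\text{ for all }y\in\alpha\},\\
M&=\{\rho\cup\alpha\mid\rho\in D,\ \alpha\in Z,\ \rho\setminus\ell\subseteq\sigma\text{ for all }(t,\sigma)\in\alpha\},\\
M'&=\{\rho\cup\alpha\in M\mid\rho\in F,\ \alpha\in Z^0\}.
\end{align*}
With a new vertex $o$, we set
\[
\Delta^+=P\cup(o*\Omega),\qquad L^+=M\cup(o*M').
\]
The minimal non-faces of $\Omega$ are those of $\Delta$, those of $Z$, and the sets $\{v,y\}$ with $y\in Y$ and $v\in C\setminus f(y)$. So $\Delta^+$ is cubic. The complex $M$ is flag. Since $L$ is flag, $E$ is induced in $L$, and hence $M'$ is induced in $M$. So $L^+$ is flag. It is a subcomplex of $\Delta^+$ because $M\subseteq P$ and $M'\subseteq\Omega$.

We first show that $k[\Delta^+]$ is Golod, with a Massey element of a special form.

\begin{lemma}\label{plusgolod}
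For every $\tau$ in the gauge class of the given Massey element, $\Delta^+$ has a Massey element $\tau^+=\tau+e_od_\tau\nu$, where $\nu\in\A(P)\otimes U^+$ has degree $-1$ and
\begin{enumerate}
\item $e_o\nu$ is balanced and $(d_\tau\nu)|_\Omega=0$;
\item the part $\nu^Y$ of $\nu$ whose coefficients have multidegree contained in $Y$ satisfies $\nu^Y|_Z=\sum_a a\otimes u_a$, where the $a$ are cycles representing a basis of $H_+(Z)$ and the $u_a$ are distinct new letters.
\end{enumerate}
\end{lemma}
\begin{proof}
Conjugation by a gauge transformation over $\Delta$ does not change $\nu^Y$. By \eqref{conj} it is therefore enough to treat one $\tau$ in the gauge class. By Lemma \ref{minimal} we may assume that $\tau|_N=0$, so the coefficients of $\tau$ lie in $\A(\Delta,N)$.

If $W\subseteq C$, then $P_W=\Omega_W=\Delta_W$. If $W$ meets $Y$, then $P_W$ is a cone, and the connecting map $H(\A(\Omega))_W\to H(\A(P,\Omega))_W$ is an isomorphism. In particular, $\tau$ is a Massey element for $P$. For every $W$ meeting $Y$, we will find cycles $b$ representing a basis of $H(\A(\Omega))_W$, together with $d_\tau$-cycles $\nu_b\in\A(\Omega)\otimes U^+$ whose parts of length one are $\pm b\otimes u_b$.

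Let $\mathfrak a\subseteq\A(\Omega)$ be the ideal generated by the $x_y$ with $y\in Y$. Since every $f(y)$ lies in $N$, we have
\begin{equation}\label{kill}
\mathfrak a\cdot\A(\Delta,N)=0\quad\text{in }\A(\Omega).
\end{equation}
A homogeneous cycle of multidegree $W$ has the form $e_{W\cap Y}b_0+b_1$, where $b_1\in\mathfrak a$ and $b_0\in\A(\Delta)_{W\cap C}$. Reducing modulo $\mathfrak a$ shows that $b_0$ is a cycle. If $W\subseteq Y$, then $b_0=0$, because $Z_W$ has no non-zero cocycle of dimension $-1$. Otherwise, after subtracting a boundary $d(e_{W\cap Y}\beta)$, we may assume that $b_0$ is a linear combination of the coefficients $\tau_u$ of the letters. Each $e_{W\cap Y}\tau_u$ is a cycle by \eqref{kill}. So the basis can be chosen among cycles of the following two kinds, and only the first occurs when $W\subseteq Y$.
\begin{itemize}
\item If $b\in\mathfrak a$, put $\nu_b=b\otimes u_b$. This is a $d_\tau$-cycle by \eqref{kill}.
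\item If $b=e_{W\cap Y}\tau_u$, put $\nu_b=e_{W\cap Y}\,\theta\tau$, where the derivation $\theta$ sends $u$ to $u_b$ and kills the other letters. This is a $d_\tau$-cycle by \eqref{der} and \eqref{kill}, since $de_{W\cap Y}\in\mathfrak a$.
\end{itemize}
Let $\nu$ be the lift of $\sum_b\nu_b$ to $\A(P)\otimes U^+$ obtained by extending cochains by zero. Then (1) and (2) hold, and Lemma \ref{extend} applies to $n=d_\tau\nu$.
\end{proof}

We now change the gauge. Since $E\subseteq N$, we may alter $\omega$ by a boundary and assume that
\[
\tau|_L=\omega,\qquad \omega|_E=0 .
\]
Take $\nu$ and $\tau^+$ as in Lemma \ref{plusgolod} for this $\tau$. Choose a balanced $\eta\in\A(D)\otimes U$ of degree $0$ and multidegree $C$, with words of length $s$, such that $d\eta=-\omega|_D$. Then $\eta|_F$ is a cycle. As $M_C=D$ and $M_Y=Z$, we can form the products $a\eta_w$ in $\A(M)$. Their restrictions to $M'$ are cycles. We say that a cycle of $\A(M')$ \emph{extends} if its class is in the image of $H(\A(M))$.

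\begin{lemma}\label{hopf}
With the Massey element $\tau^+$, the complexes $(\Delta^+,L^+)$ form a pair of length $s+1$. It is null if $(a\eta_w)|_{M'}$ extends for every basis cycle $a$ and every word $w$. Otherwise it is essential.
\end{lemma}
\begin{proof}
On $L^+$ the element $\tau$ restricts to $\omega|_D$, which the gauge transformation $g=1+\eta$ sends to zero. The coefficients of $\eta$ have multidegree $C$, so they annihilate everything whose multidegree meets $C$. Hence $g^{-1}\nu g=\nu+\nu^Y\eta-\eta\nu^Y$ on $M$, and \eqref{conj} gives
\[
(\tau^+|_{L^+})^g=e_o\,d(\nu|_M)+\omega^+,\qquad\text{where}\quad \omega^+=e_o\,d\big((\nu^Y\eta-\eta\nu^Y)|_M\big).
\]
Suppose that $h\in\A(M)$ restricts to a cycle on $M'$. By \eqref{cone} and the exact sequence of $(M,M')$, the cycle $e_odh$ is a boundary in $\A(L^+)$ if and only if $h|_{M'}$ extends.

We claim that every coefficient $h$ of $\nu$ restricts to a cycle on $M'$ that extends. Let $W$ be the multidegree of $h$. There are two cases.

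Suppose first that $W\cap\ell=\emptyset$. Then $M_W\subseteq\Omega_W$, so $d_\tau\nu$ vanishes on $M$ in multidegree $W$. The commutator with $\tau$ contributes nothing there, because $\tau|_M=\omega|_D$ has multidegree $C\not\subseteq W$. So $h|_M$ is a cycle, as required.

Suppose next that $W$ meets $\ell$. Consider
\[
M''=\{\rho\cup\alpha\mid\rho\in E,\ \alpha\in Z^0,\ \rho\setminus\ell\subseteq\sigma\text{ for all }(t,\sigma)\in\alpha\}.
\]
We have $M'\subseteq M''\subseteq\Omega$, and $\tau|_{M''}=0$ because $\omega|_E=0$. So $h|_{M''}$ is a cycle. It is a boundary, since $M''_W$ is a cone with apex in $W\cap\ell$. Hence $h|_{M'}$ is a boundary, and the claim follows.

Thus $e_od(\nu|_M)$ is a boundary. Both it and $\omega^+$ are pointed at $o$, so $\tau^+|_{L^+}\sim\omega^+$. The words in $\omega^+$ are the $u_aw$ and the $wu_a$, where $w$ occurs in $\eta$. These words are distinct and have length $s+1$, and their coefficients are $\pm e_od(a\eta_w)$. So $\omega^+$ is a boundary exactly when every $(a\eta_w)|_{M'}$ extends.
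\end{proof}

\begin{theorem}\label{step}
If the triple is insulating, then $(\Delta^+,L^+)$ is null. If the triple is conducting, then $(\Delta^+,L^+)$ is essential.
\end{theorem}
\begin{proof}
If $\rho\cup\alpha\in M$ and $\alpha\notin Z^1$, then some $(t,\sigma)\in\alpha$ has $\sigma\in\Lambda$, and so $\rho\in F$. Therefore
\begin{equation}\label{bar}
M\subseteq\overline M:=(F*Z)\cup(D*Z^1),\qquad M'\subseteq\overline M{}':=F*Z^0 .
\end{equation}

Assume that the triple is insulating, and let $a$ be a basis cycle of multidegree $W\subseteq Y$. By \eqref{twins}, the images of $\Ht_*(Z^0_W)$ and $\Ht_*(Z^1_W)$ in $\Ht_*(Z_W)$ intersect trivially. So some linear form on $\Ht_*(Z_W)$ agrees with $a$ on the first image and vanishes on the second. We can represent it by a cocycle $a'$ that vanishes on $Z^1_W$. On $Z^0_W$ the cocycles $a$ and $a'$ are cohomologous. By \eqref{bar} and $\omega|_F=0$, we have
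\[
d(a'\eta_w)=\pm a'\,\omega_w|_D=0\quad\text{in }\A(M).
\]
The restrictions of $a'\eta_w$ and $a\eta_w$ to $M'$ are homologous, so the latter extends. By Lemma \ref{hopf}, the pair is null.

Now assume that the triple is conducting. We first check that both inclusions in \eqref{bar} induce isomorphisms in homology. Filter the chain complexes by $|\rho|$. It is then enough to compare, for each $\rho$, the complexes formed by those $\alpha$ for which $\rho\cup\alpha$ is a face. For $\overline M$ this complex is $Z$ if $\rho\in F$, and $Z^1$ if $\rho\in D\setminus F$. For $\overline M{}'$ it is $Z^0$. For $M$ and $M'$ we obtain the subcomplexes of these induced on the $(t,\sigma)$ with $\sigma\supseteq\rho\setminus\ell$. Now $\rho\setminus\ell$ lies in a facet of $L_{C\setminus\ell}$, and it lies in a facet of $\Lambda$ when $\rho\in F$. So in each case the smaller complex has the same image under $\pi$ as the larger one, and \eqref{twins} applies.

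Choose a word $w$ and a simplicial cycle $\zeta$ of $L$ with $\omega_w(\zeta)\ne0$. As $L=D\cup E$, we can write $\zeta=\zeta_D+\zeta_E$ with chains in $D$ and $E$. Then $\gamma=\partial\zeta_D$ is a cycle of $F$, and
\[
\eta_w(\gamma)=\pm\omega_w(\zeta_D)=\pm\omega_w(\zeta)\neq0 .
\]
For a fixed facet $\sigma$ of $\Lambda$, the section $t\mapsto(t,\sigma)$ of $\pi$ maps $X^i$ into $Z^i$. Since the triple is conducting, there are cycles $z_0$ of $Z^0$ and $z_1$ of $Z^1$, and a chain $c$ of $Z$, such that $z_0-z_1=\partial c$ and $[z_0]\ne0$ in $\Ht_*(Z)$. Choose a basis cycle $a$ of multidegree $Y$ with $a(z_0)\neq0$. The cocycle $a\eta_w$ of $\overline M{}'$ is non-zero on $\gamma*z_0$, while in $\overline M$ we have
\[
\gamma*z_0=\partial(\zeta_D*z_1\pm\gamma*c).
\]
So the class of $a\eta_w$ does not come from $\overline M$. By the previous paragraph, $(a\eta_w)|_{M'}$ does not extend, and the pair is essential.
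\end{proof}

\begin{corollary}\label{all}
There is an essential pair of every length $s\ge1$.
\end{corollary}
\begin{proof}
The triple in which $X=X^0=X^1$ consists of two points is conducting. Starting from Example \ref{base}, apply Lemma \ref{minimal} and Theorem \ref{step} alternately.
\end{proof}

\section{Triples from Boolean formulas}
A \emph{reconfiguration instance} consists of a Boolean formula in conjunctive normal form and two satisfying assignments. It is \emph{positive} if one assignment can be turned into the other by changing one variable at a time, passing through satisfying assignments only. Otherwise it is \emph{negative}.

\begin{theorem}[\cite{gkmp}]\label{gkmp}
Deciding whether a reconfiguration instance is positive is $\PSPACE$-complete.
\end{theorem}

Fix an instance. We may assume that there are at least two variables and that no clause contains a literal together with its negation. We begin with the usual translation of clauses into cliques. Representing combinatorial states by cross-polytopes in a flag complex is an idea that also appears in \cite{as,ck}.

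Form disjoint sets $Q_1,\ldots,Q_n$, one for each variable and one for each clause. The set of a variable consists of its two literals, and the set of a clause consists of a copy of each of its literals. Let $T$ be the flag complex on $Q_1\cup\cdots\cup Q_n\cup\{c_1,\ldots,c_n\}$ with the following non-edges.
\begin{itemize}
\item The vertex $c_i$ is not adjacent to any element of $Q_i$.
\item A copy of a literal in the set of a clause is not adjacent to the opposite literal in the set of its variable.
\end{itemize}

A \emph{state} is a face $p=(p_1,\ldots,p_n)$ with $p_i\in Q_i$. It amounts to a satisfying assignment and a choice of a true literal in each clause. Two states are \emph{neighbours} if they differ in one coordinate, and \emph{equivalent} if they are joined by a sequence of neighbours. If two satisfying assignments differ in one variable, then each clause has a literal that is true for both. It follows that two states are equivalent exactly when their assignments form a positive instance.

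By a \emph{sphere} we mean a join of $n$ numbered pairs of points. For a state $p$, the pairs $\{p_i,c_i\}$ span an induced sphere $O_p\subseteq T$, with fundamental cycle $(p_1-c_1)*\cdots*(p_n-c_n)$.

\begin{lemma}\label{states}
In $\Ht_{n-1}(T)$, the classes $[O_p]$ and $[O_q]$ are equal and non-zero if $p$ and $q$ are equivalent. Otherwise they are linearly independent.
\end{lemma}
\begin{proof}
Suppose that $p$ and $q$ differ only in coordinate $i$. Then the difference of the two fundamental cycles bounds the join of the edge $p_iq_i$ with the remaining factors.

Given an equivalence class, consider the cochain that is $1$ on its states and $0$ on all other faces. A face with $n+1$ vertices that contains a state contains no $c_i$. It therefore contains exactly two states. These are neighbours and occur in its boundary with opposite signs. So the cochain is a cocycle. Its value on $O_p$ is $1$ if $p$ lies in the given class, and $0$ otherwise.
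\end{proof}

The triple $(T,O_p,O_q)$ need not be insulating when $p$ and $q$ are inequivalent, since proper subjoins of the two spheres may be homologous. We now attach a complex that lets only the whole sphere pass. It blocks the unwanted classes by additional edges, somewhat as Bienstock \cite{bienstock} blocks induced paths.

Let $G$ be the flag complex on $\mathbb Z/7$ in which $j$ is adjacent to $j\pm1$ and $j\pm2$. It is a M\"obius band with triangles $\{j,j+1,j+2\}$, and it collapses to the cycle $0,1,\ldots,6$. The induced squares
\[
\{2,6\}*\{0,4\}\qquad\text{and}\qquad\{1,5\}*\{0,3\}
\]
are the cycles $0,2,4,6$ and $0,1,3,5$. Each winds once around the band, so its inclusion in $G$ is a homotopy equivalence. The two squares share the vertex $0$, and the vertex $1$ is adjacent to both $2$ and $6$.

For $i=1,\ldots,n$, let $G_i$ be the join of a copy of $G$ with $n-2$ pairs of points. Number these pairs by the indices other than $i$ and $i+1$, read modulo $n$. Then $G_i$ contains two induced spheres that include all of these pairs. Its \emph{entrance} has $\{2,6\}$ as pair $i$ and $\{0,4\}$ as pair $i+1$. Its \emph{exit} has $\{1,5\}$ as pair $i$ and $\{0,3\}$ as pair $i+1$.

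Choose states $p$ and $q$ for the two given assignments. Glue the exit of $G_i$ to the entrance of $G_{i+1}$ for $i<n$, and the exit of $G_n$ to $O_p\subseteq T$, always respecting the numbering. The resulting complex $X$ is flag, since it is glued from flag complexes along induced subcomplexes. Let $X^0$ be the entrance of $G_1$ and let $X^1=O_q$. This triple can be computed in polynomial time.

\begin{theorem}\label{triple}
The triple $(X,X^0,X^1)$ is conducting if the instance is positive, and insulating if it is negative.
\end{theorem}
\begin{proof}
Write $O^0=X^0$, and write $O^i$ for the exit of $G_i$. The inclusions of $O^{i-1}$ and $O^i$ in $G_i$ are homotopy equivalences. Hence $T\to X$ is a homotopy equivalence and $[O^0]=\pm[O_p]$ in $\Ht_{n-1}(X)$. The first statement now follows from Lemma \ref{states}.

For the second, suppose that $W$ is connecting. Let $0\neq\xi\in\Ht_j(X_W)$ come from both $X^0_W$ and $X^1_W$. As $W\ne\emptyset$, we have $j\ge0$. For each $i$, the complex $X$ is a union of two subcomplexes that meet in $O^i$, one containing $X^0$ and the other $X^1$. By the Mayer--Vietoris sequence, $\xi$ comes from $\Ht_j(O^i_W)$. An induced subcomplex of a sphere is a cone unless its vertex set is a union of pairs. So $W$ meets $O^i$ in exactly $j+1$ complete pairs. Let $J_i$ be the set of their numbers.

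The spheres $O^{i-1}$ and $O^i$ have a common vertex in every pair except pair $i$. So $J_{i-1}$ and $J_i$ agree away from $i$. They have the same size, so they are equal. Call this common set $J$.

Suppose that $i\in J$ and $i+1\notin J$. Then the vertex $1$ of $G_i$ lies in $W$ and is adjacent to every vertex of $O^{i-1}_W$. So $O^{i-1}_W$ is null-homotopic in $X_W$, which contradicts $\xi\ne0$. Thus the non-empty set $J$ is closed under $i\mapsto i+1$ modulo $n$. It follows that $J=\{1,\ldots,n\}$ and $j=n-1$.

Consequently $W$ contains all vertices of $O_p$ and $O_q$, and $\xi$ is a non-zero multiple of both fundamental classes. So $[O_p]$ and $[O_q]$ are linearly dependent in $\Ht_{n-1}(X)\cong\Ht_{n-1}(T)$. By Lemma \ref{states}, the instance is positive.
\end{proof}

\section{The Golod property for cubic rings}
Before assembling the reduction, we prove the upper bound in Theorem \ref{main1}.

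\begin{lemma}\label{upper}
Given a monomial ring and an integer $r$, both $(B_r)$ and the Golod property can be decided in polynomial space.
\end{lemma}
\begin{proof}
A monomial ring is the quotient of its polarization by a regular sequence of linear forms, so the two Koszul dgas are quasi-isomorphic. We may therefore assume that $R=k[\Delta]$, with $m$ vertices. By homotopy transfer \cite{kadeishvili}, $H_+(\Delta)$ has a multigraded $A_\infty$-structure $(\mu_j)_{j\ge2}$ and an $A_\infty$-quasi-isomorphism to the augmentation ideal of $\A(\Delta)$.

If $\mu_j=0$ for $j\le r$, then the components of this quasi-isomorphism define a Massey element $\tau$ up to length $r$. The coefficients of the words of length $r+1$ in $\tau^2$ represent the values of $\pm\mu_{r+1}$. By Lemma \ref{massey} and induction, $(B_r)$ holds if and only if $\mu_2=\cdots=\mu_r=0$; compare \cite[Theorem 1]{frank}. The $\mu_j$ vanish on tensors of non-squarefree multidegree. In particular, $R$ is Golod if and only if $(B_m)$ holds, and we may assume that $r\le m$.

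Let $\mathcal B_r$ be the subcomplex of the reduced bar construction of $\A(\Delta)$ spanned by the tensors of length at most $r$ and squarefree total multidegree. It is quasi-isomorphic to the corresponding complex $\mathcal B_r'$ for $H_+(\Delta)$. The differential of $\mathcal B'_r$ is zero exactly when $\mu_2=\cdots=\mu_r=0$. So $(B_r)$ is equivalent to
\[
\dim H(\mathcal B_r)=\dim\mathcal B'_r=\sum_{j\le r}\ \sum_{W_1,\ldots,W_j}\ \prod_{i=1}^j\dim\Ht^*(\Delta_{W_i}),
\]
where the $W_i$ are disjoint and non-empty.

The complexes $\mathcal B_r$ and $\A(\Delta)$ have bases indexed by strings of polynomial length. The entries of their differentials are $0$ or $\pm1$, and each can be computed in polynomial time. The rank of such a matrix over the prime field of $k$ can be computed in space polylogarithmic in the size of the matrix \cite{mulmuley}, hence in space polynomial in the input. So both sides can be evaluated in polynomial space.
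\end{proof}

Both main theorems are consequences of the following reduction.

\begin{theorem}\label{reduction}
Fix a field $k$ and an integer $r\ge2$. There is a polynomial time algorithm that assigns to each reconfiguration instance a cubic ring $R$ with the following properties.
\begin{enumerate}
\item If the instance is negative, then $R$ is Golod.
\item If the instance is positive, then $R$ satisfies $(B_{r-1})$ but not $(B_r)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Corollary \ref{all}, we can fix a pair $(\Delta,L)$ of length $r-1$ and an edge $\ell$ as in Lemma \ref{minimal}. These do not depend on the instance. Given an instance, form the triple of Section 5 and the pair $(\Delta^+,L^+)$ of Section 4, which has length $r$. With a further vertex $o'$, let
\[
R=k[\Delta^+\cup(o'*L^+)].
\]
The number of variables is linear in the number of vertices of $X$. The relations can be read off in polynomial time from the definitions of $\Omega$, $M$ and $M'$; no Massey element has to be computed. By Theorems \ref{triple} and \ref{step}, the pair is null for a negative instance and essential for a positive one. Theorem \ref{coneoff} completes the proof.
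\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The problem is in $\PSPACE$ by Lemma \ref{upper}. Apply Theorem \ref{reduction} with $r+1$ in place of $r$. All the resulting rings are cubic and satisfy $(B_r)$, and they are Golod exactly for the negative instances. Hardness follows from Theorem \ref{gkmp}, since $\PSPACE$ is closed under complements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The rings exist by Corollary \ref{all} and Theorem \ref{coneoff}, and they give $(2)\Rightarrow(3)$. The implication $(3)\Rightarrow(1)$ is the quadratic case recalled in the introduction, and $(1)\Rightarrow(2)$ is trivial.
\end{proof}

\begin{corollary}
For cubic rings over any field, deciding whether the product on $\tor^S(R,k)$ vanishes is $\PSPACE$-complete, and deciding whether the Koszul dga is formal is $\PSPACE$-hard.
\end{corollary}
\begin{proof}
The first statement follows from Lemma \ref{upper} and Theorem \ref{reduction} with $r=2$. For the second, take $r=3$. For a negative instance all the $\mu_j$ in the proof of Lemma \ref{upper} vanish, so the Koszul dga is formal. For a positive instance the product vanishes and some triple Massey product is non-zero, so it is not formal.
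\end{proof}

We finish by writing out the first two steps of Corollary \ref{all}.

\begin{example}
Start from Example \ref{base} with $\ell=12$, and use the triple with two points. The only facet of $\Lambda$ is $\emptyset$, and the only facet of $L_{C\setminus\ell}$ is $34$. Call the corresponding elements of $Y$ respectively $y,y'$ and $z,z'$. Using the same names for the new vertices and their variables, the ideal of $\Delta^+$ is
\[
(x_1x_2x_3,\ x_1x_2x_4)+o\,\big((y,z)(y',z')+(y,y')(x_3,x_4)+(z,z')(x_1,x_2)\big).
\]
The complex $L^+$ is a triangulation of $S^2$ on nine vertices. Its triangles are
\[
oy1,\quad oy2,\quad yz1,\quad yz2,\quad z23,\quad z34,\quad z41
\]
and the seven obtained from these by replacing $y,z$ with $y',z'$. This is an essential pair of length $2$. The coefficients of $\omega^+$ are cochains of dimension $2$, so they become boundaries on every proper subcomplex. Hence the conclusion of Lemma \ref{minimal} holds for the edge $yz$.

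The link of this edge has two facets, and the subcomplex induced on the other seven vertices has seven. The second step therefore adds $2(2+7)+1=19$ vertices, and Theorem \ref{coneoff} adds one more. Over every field, we obtain a cubic ring in $29$ variables that has vanishing product on $\tor^S(R,k)$ and is not Golod.
\end{example}

\begin{thebibliography}{99}

\bibitem{as} M. Adamaszek and J. Stacho, \emph{Complexity of simplicial homology and independence complexes of chordal graphs}, Comput. Geom. 57 (2016), 8--18.

\bibitem{berglund} A. Berglund, \emph{Poincar\'e series of monomial rings}, J. Algebra 295 (2006), 211--230.

\bibitem{bj} A. Berglund and M. J\"ollenbeck, \emph{On the Golod property of Stanley--Reisner rings}, J. Algebra 315 (2007), 249--273.

\bibitem{bienstock} D. Bienstock, \emph{On the complexity of testing for odd holes and induced odd paths}, Discrete Math. 90 (1991), 85--92.

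\bibitem{bcd} B. Briggs, T. Chau and A. De Stefani, \emph{Golod ideals in combinatorial commutative algebra}, arXiv:2605.19973.

\bibitem{bp} V. M. Buchstaber and T. E. Panov, \emph{Toric Topology}, Math. Surveys Monogr. 204, Amer. Math. Soc., 2015.

\bibitem{ck} M. Crichigno and T. Kohler, \emph{Clique homology is $\mathsf{QMA}_1$-hard}, arXiv:2209.11793.

\bibitem{frank} R. Frankhuizen, \emph{$A_\infty$-resolutions and the Golod property for monomial rings}, arXiv:1612.02737.

\bibitem{frank2} R. Frankhuizen, \emph{Massey products and the Golod property for simplicially resolvable rings}, arXiv:1806.07887.

\bibitem{gm} W. M. Goldman and J. J. Millson, \emph{The deformation theory of representations of fundamental groups of compact K\"ahler manifolds}, Publ. Math. IH\'ES 67 (1988), 43--96.

\bibitem{golod} E. S. Golod, \emph{On the homology of some local rings}, Soviet Math. Dokl. 3 (1962), 745--748.

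\bibitem{gkmp} P. Gopalan, P. G. Kolaitis, E. Maneva and C. H. Papadimitriou, \emph{The connectivity of Boolean satisfiability: computational and structural dichotomies}, SIAM J. Comput. 38 (2009), 2330--2355.

\bibitem{gptw} J. Grbi\'c, T. Panov, S. Theriault and J. Wu, \emph{The homotopy types of moment-angle complexes for flag complexes}, Trans. Amer. Math. Soc. 368 (2016), 6663--6682.

\bibitem{ik} K. Iriye and D. Kishimoto, \emph{Tight complexes are Golod}, arXiv:2302.02532.

\bibitem{kadeishvili} T. V. Kadeishvili, \emph{On the homology theory of fibre spaces}, Russian Math. Surveys 35:3 (1980), 231--238.

\bibitem{katthan} L. Katth\"an, \emph{A non-Golod ring with a trivial product on its Koszul homology}, J. Algebra 479 (2017), 244--262.

\bibitem{limonchenko} I. Limonchenko, \emph{Topology of polyhedral products over simplicial multiwedges}, arXiv:1711.00461.

\bibitem{may} J. P. May, \emph{Matric Massey products}, J. Algebra 12 (1969), 533--568.

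\bibitem{mulmuley} K. Mulmuley, \emph{A fast parallel algorithm to compute the rank of a matrix over an arbitrary field}, Combinatorica 7 (1987), 101--104.

\bibitem{rudolph} D. Rudolph, \emph{Towards a universal gateset for $\mathsf{QMA}_1$}, arXiv:2411.02681.

\bibitem{sw} D. Sinha and B. Walter, \emph{Lie coalgebras and rational homotopy theory II: Hopf invariants}, Trans. Amer. Math. Soc. 365 (2013), 861--883.

\end{thebibliography}
\end{document}
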